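\documentclass[a4paper, reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\btr}{\mathbf{tr}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbX}{\mathbb{X}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcN}{\mathcal{N}}
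\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mfn}{\mathfrak{n}}

\begin{document}

\title{Relative unitary RZ-spaces and sesquilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Mih}, Mihatsch compares two kinds of unitary Rapoport--Zink spaces (RZ-spaces) attached to an unramified quadratic extension $E/E_0$ of $p$-adic\footnote{As in \cite{Mih}, the prime $p$ is odd.} fields. Spaces of the first kind parametrize polarized $p$-divisible groups and occur in the uniformization of Shimura varieties. Spaces of the second kind parametrize polarized strict $\mcO_{E_0}$-modules and occur in the Arithmetic Fundamental Lemma (AFL) of W.~Zhang \cite{Zhang}. His main theorem states that the two are isomorphic. The difficulty is that the two notions of polarization differ.

In this paper, we give a short proof of that theorem. We show that, locally for the fpqc topology, an object of either kind is a module with a filtration and one sesquilinear form. In this description the polarization has disappeared, and the comparison functor is reduction modulo an ideal.

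We first recall the earlier proofs. Mihatsch treats unramified and totally ramified extensions of the base field separately. In the ramified case, he develops a theory of Lubin--Tate frames, modifies the display, rescales the polarization, and proves the equivalence over reduced rings before extending it by deformation theory. Kudla, Rapoport and Zink \cite{KRZ} construct a contracting functor in a related setting, following \cite{RZ}. Luo, Mihatsch and Zhang \cite{LMZ} give a uniform version of their argument which needs neither deformation theory nor a noetherian base. Both works first modify the display by means of the Eisenstein condition and then apply the Ahsendorf functor, whose behavior on bilinear forms is determined in \cite[\S3]{KRZ} through the Lubin--Tate display. The results of \cite{LMZ} also cover ramified $E/E_0$ and parahoric level, which we do not consider.

\subsection*{The comparison theorem}

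For an intermediate field $\mbQ_p\subset K\subset E_0$, let $\Herm_K$ be the stack of hermitian $\mcO_E$-$\mcO_K$-modules that have a signature, and let $\mcN_{E_0/K,(r,s)}$ be the RZ-space of signature $(r,s)$. The definitions are recalled in Section \ref{sect:moduli}. We prove \cite[Theorems 1.4, 3.1 and 3.3]{Mih}, which can be summarized as follows. The precise statements are Theorems \ref{thmRZ} and \ref{thmStack}.

\begin{thm}
There is an equivalence $\Herm_K\cong\Herm_{E_0}$ that respects signatures and Rosati involutions. It induces an isomorphism
$$\mcN_{E_0/K,(r,s)}\cong\mcN_{E_0/E_0,(r,s)}$$
that commutes with the action of the unitary group.
\end{thm}

\subsection*{Method of proof}

By descent, we may work over rings on whose Witt vectors the Frobenius $\varphi$ is surjective. Over such a ring, a display is just a pair $Q\subset P$ with an isomorphism $\varphi^*Q\cong P$. The display of a hermitian module is graded by $\mbZ/2f$, where $f$ is the inertia degree of $E_0/K$. One half of it consists of Frobenius pullbacks of $Q_0$, and the other half is dual to the first. The only datum besides $(P_0,Q_0)$ is a perfect pairing
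$$(\varphi^f)^*Q_0\times P_0\longrightarrow A,$$
where the coefficient ring $A$ depends on $K$. The ring for $K$ surjects onto the ring for $E_0$, and a geometric series shows that morphisms lift uniquely along this surjection.

The argument treats all extensions $E_0/K$ at once. It uses no Lubin--Tate frames or displays, no modification by Eisenstein elements, no rescaling of polarizations and no crystals. We assume nothing about the Ahsendorf functor. Apart from basic facts on Witt vectors and flat descent, the only input is the classification of strict formal modules by displays, Theorem \ref{thmDisp}. It is already needed to define the moduli problems, and we apply it to each side separately.

Several ingredients are borrowed. Over a perfect field, the sesquilinear form is essentially the one used by Vollaard \cite{Vol} and Vollaard--Wedhorn \cite{VW}. Composing the Frobenius along the graded pieces goes back to Drinfeld \cite{Dri} and is used in \cite{ACZ, Mih}. Lifting a pairing through the trace is also done in \cite{Mih}. The module $\varphi^*Q$ plays the role of the module $\widetilde M_1$ of Kisin--Pappas \cite[\S3.1]{KP}. Descent to rings with surjective Frobenius is familiar from Dieudonn\'e theory, see for example \cite{ALB, HL}, and the faithful flatness of the Witt vector Frobenius is well known. The final lifting argument is a variant of those of Zink \cite[Theorem 44]{Zink} and Lau \cite[\S10]{LauFrames}.

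\section{The moduli spaces $\mcN_{E_0/K,(r,s)}$}\label{sect:moduli}

This section fixes notation and recalls the definitions from \cite[Sections 2 and 11]{Mih}.

Let $\mbQ_p\subset K\subset E_0\subset E$ be as above, and let $\sigma$ be the conjugation of $E/E_0$. Write $e$ and $f$ for the ramification index and inertia degree of $E_0/K$, and $q$ for the residue cardinality of $K$. Fix uniformizers $\pi\in K$ and $\varpi\in E_0$. Let $\breve K\subset\breve E$ be the completed maximal unramified extensions, $\mbF$ their residue field, and $\varphi$ the Frobenius of $\breve K/K$. Put $E^u:=E\cap\breve K$ and $E_0^u:=E_0\cap\breve K$. The set $\Psi:=\Hom_K(E^u,\breve K)$ consists of the maps
$$\psi_i:=\varphi^i|_{E^u},\qquad i\in\mbZ/2f,$$
and $\psi_{i+f}=\psi_i\sigma$. We fix any decomposition $\Psi=\Psi_0\sqcup\Psi_1$ with $\Psi_1=\Psi_0\sigma$ and $\psi_0\in\Psi_0$.

The letter $R$ always denotes an $\mcO_{\breve E}$-algebra in which $p$ is nilpotent.

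\subsection{Strict formal $\mcO_K$-modules}

Let $W=W(R):=W_{\mcO_K}(R)$ be the ring of relative Witt vectors, see \cite[\S1.2]{FF}. We write $\varphi$ for its Frobenius, $\nu$ for its Verschiebung with respect to $\pi$, and $[\,\cdot\,]$ for the Teichm\"uller lift. The map $\nu$ is injective with image $I:=\ker(W\to R)$, and
$$\varphi\nu=\pi,\qquad x\,\nu(y)=\nu(\varphi(x)y),\qquad W=\varprojlim W/\nu^mW.$$
If $\pi R=0$, then $\varphi$ raises each coordinate to the $q$-th power. We regard $W$ as an $\mcO_{\breve K}$-algebra through the $\varphi$-equivariant map $\mcO_{\breve K}\to W(\mcO_{\breve K})$ with ghost components $a\mapsto(\varphi^m(a))_m$.

A \emph{display} over $R$ is a quadruple $(P,Q,F,\dot F)$. Here $P$ is a finite projective $W$-module, $IP\subset Q\subset P$ is a submodule with $P/Q$ projective over $R$, and $F:P\to P$ and $\dot F:Q\to P$ are $\varphi$-linear. It is required that $\dot F(Q)$ generates $P$ and that $\dot F(\nu(w)x)=wF(x)$.

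\begin{thm}[\cite{Zink}, \cite{Lau}, {\cite[Theorem 1.1]{ACZ}}]\label{thmDisp}
Strict formal $p$-divisible $\mcO_K$-modules $X$ over $R$ are equivalent to nilpotent displays over $R$, compatibly with base change. The relative height of $X$ is the rank of $P$, and $\Lie(X)=P/Q$.
\end{thm}

A display is nilpotent if and only if, at every geometric point, the isocrystal $(P[1/p],F)$ does not have the slope $1$. It is \emph{supersingular} if all these slopes are $1/2$.

The dual $X^\vee$ of a supersingular $X$ is defined by the dual display. A \emph{principal polarization} $\lambda:X\cong X^\vee$ is thus the same as a perfect alternating form $\langle\ ,\ \rangle:P\times P\to W$ such that
\begin{equation}\label{eqPol}
Q=Q^\perp\qquad\text{and}\qquad\langle\dot Fx,\dot Fy\rangle=\nu^{-1}\langle x,y\rangle\quad\text{for }x,y\in Q.
\end{equation}
Here $Q^\perp:=\{x\in P\mid\langle x,Q\rangle\subset I\}$.

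\subsection{Hermitian $\mcO_E$-$\mcO_K$-modules}

For $a\in\mcO_E$, let $\chi_a\in\mcO_{E^u}[z]$ be its characteristic polynomial for the extension $E/E^u$. Let $r,s\geq0$ and $n:=r+s$.

\begin{defn}\label{defHerm}
A \emph{hermitian $\mcO_E$-$\mcO_K$-module of signature $(r,s)$} over a $\Spf\mcO_{\breve E}$-scheme is a triple $(X,\iota,\lambda)$. It consists of a supersingular strict formal $\mcO_K$-module $X$ of relative height $2nef$, an $\mcO_K$-algebra map $\iota:\mcO_E\to\End(X)$, and a principal polarization $\lambda$ with $\lambda^{-1}\iota(a)^\vee\lambda=\iota(a^\sigma)$. The following conditions are imposed for all $a\in\mcO_E$.
\begin{itemize}
\item[(i)] The characteristic polynomial of $\iota(a)$ on $\Lie(X)$ is the image of
$$(z-a)^r(z-a^\sigma)^{-r}\prod_{\psi\in\Psi_1}\psi(\chi_a)^n\ \in\ \mcO_{\breve E}[z].$$
\item[(ii)] On the $\psi_0$-eigenspace of $\mcO_{E^u}$ in $\Lie(X)$, the map $\iota(a)$ is multiplication by $a$.
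\end{itemize}
\end{defn}

Let $\Herm_K$ be the fibered category of triples that are Zariski locally of this kind for some $(r,s)$. Its morphisms are all $\mcO_E$-linear homomorphisms. The \emph{Rosati involution} sends $g:X_1\to X_2$ to $g^*:=\lambda_1^{-1}g^\vee\lambda_2$. Since $p$-divisible groups and their homomorphisms satisfy fpqc descent, and since $X\mapsto X^\vee$ commutes with base change, $\Herm_K$ is an fpqc stack.

\subsection{Framing objects and moduli}

Let $V$ be an $n$-dimensional $E$-vector space with a perfect alternating $\mbQ_p$-bilinear form satisfying $\langle av,w\rangle=\langle v,a^\sigma w\rangle$. Let $U(V)$ be its group of $E$-linear isometries. We call $V$ \emph{even} if it contains a self-dual $\mcO_E$-lattice, and \emph{odd} otherwise.

For each $K$, fix a generator $\vartheta_K$ of the inverse different of $K/\mbQ_p$. Let $\langle\ ,\ \rangle_K$ be the $K$-bilinear form with $\tr_{K/\mbQ_p}(\vartheta_K\langle\ ,\ \rangle_K)=\langle\ ,\ \rangle$. We extend it to $N:=V\otimes_K\breve K$. On the $\psi_i$-eigenspace $N_i$, set
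\begin{equation}\label{eqFrame}
F:=\begin{cases}\pi(1\otimes\varphi)&\text{if }\psi_i\in\Psi_0,\\ 1\otimes\varphi&\text{if }\psi_i\in\Psi_1.\end{cases}
\end{equation}
A \emph{framing object} is an object $\mbX_K\in\Herm_K(\mbF)$ of signature $(r,s)$ together with an identification of its isocrystal with $N$ that respects the $E$-action and the form. The group $U(V)$ acts on it by quasi-isogenies. Framing objects exist when $r$ and $V$ have the same parity, see Remark \ref{rmkExist}.

\begin{defn}
For a $\Spf\mcO_{\breve E}$-scheme $S$ with special fiber $\overline S$, let $\mcN_{E_0/K,(r,s)}(S)$ be the set of isomorphism classes of pairs $(X,\rho)$. Here $X\in\Herm_K(S)$ has signature $(r,s)$, and $\rho:X_{\overline S}\to(\mbX_K)_{\overline S}$ is an $\mcO_E$-linear quasi-isogeny that preserves the polarizations. We write $\mcN_{E_0,(r,s)}$ if $K=E_0$.
\end{defn}

\section{Comparison of moduli spaces}

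\begin{thm}\label{thmRZ}
Assume that $r$ and $V$ have the same parity. For every $K$ and every choice of $\Psi_0$, there is a $U(V)$-equivariant isomorphism
$$c:\mcN_{E_0/K,(r,s)}\cong\mcN_{E_0,(r,s)}.$$
\end{thm}

We deduce this from a statement that does not involve framings.

\begin{thm}\label{thmStack}
There is an $\mcO_E$-linear equivalence of stacks on the category of all $\Spf\mcO_{\breve E}$-schemes,
$$\mcC:\Herm_K\longrightarrow\Herm_{E_0},$$
which preserves signatures and satisfies $\mcC(g^*)=\mcC(g)^*$.
\end{thm}

\subsection{Reduction to good rings}

\begin{defn}
The ring $R$ is \emph{good} if the Frobenius is surjective on $W_{\mcO_K}(R)$ and on $W_{\mcO_{E_0}}(R)$.
\end{defn}

Quotients of good rings are good, and a field is good if and only if it is perfect.

\begin{lem}\label{lemCover}
Every $R$ has a faithfully flat algebra that is good.
\end{lem}
\begin{proof}
Suppose $\pi^mR=0$. The Frobenius of $W_{\mcO_K}$ is given by an endomorphism of the ring $B=(\mcO_K/\pi^m)[x_0,x_1,\ldots]$ which reduces to $x_i\mapsto x_i^q$ modulo $\pi$. View $B$ as a module over itself through this endomorphism. The monomials with all exponents less than $q$ form a basis modulo $\pi$. They then form a basis of $B$, because a map of free $\mcO_K/\pi^m$-modules is bijective if it is so modulo $\pi$. Hence each Witt vector over $R$ acquires a Frobenius preimage over some faithfully flat $R$-algebra. The same holds for $W_{\mcO_{E_0}}$.

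Let $R^+$ be the tensor product of these algebras, taken over all Witt vectors of both kinds. Iterate $R\mapsto R^+$ up to the first uncountable ordinal, taking colimits at limit ordinals. The result is faithfully flat over $R$. It is good, since the countably many coordinates of a Witt vector all occur at some earlier stage.
\end{proof}

We call such an algebra a \emph{good cover}.

\begin{lem}\label{lemDescent}
It suffices to construct $\mcC$ over good rings, compatibly with base change.
\end{lem}
\begin{proof}
This is the usual fact that a stack is determined by its restriction to a basis of the topology. We claim that, for either stack, objects over $R$ are equivalent to families $(X_B)$ indexed by the good $R$-algebras $B$ and equipped with transitive base change isomorphisms. Choose good covers $R\to R_0$ and $R_0\otimes_RR_0\to R_1$.

Let $(g_B)$ be a compatible family of morphisms between two objects defined over $R$. The two pullbacks of $g_{R_0}$ agree over $R_1$, so $g_{R_0}$ descends uniquely to $R$. The descended morphism induces $g_B$, as one sees over a good cover of $B\otimes_RR_0$. This proves full faithfulness for every $R$.

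Now let $(X_B)$ be a family of objects. Full faithfulness over the double and triple tensor products of $R_0$ provides a descent datum on $X_{R_0}$, hence an object $X$ over $R$. If $B$ receives an $R$-algebra map from $R_0$, we get an isomorphism $X\otimes_RB\cong X_B$ that is independent of this map. These isomorphisms descend to all good $B$ as in the previous paragraph. This proves the claim.

So $\mcC$ extends to all $R$, and then to all schemes by gluing. Its asserted properties can be checked on good covers.
\end{proof}

From now on, $R$ is good. Ranks are locally constant on $\Spec R$, and we pass to direct factors of $R$ to make them constant.

\subsection{Displays over good rings}

Define
$$A:=\mcO_{E_0}\otimes_{\mcO_{E_0^u}}W,\qquad\Phi:=1\otimes\varphi^f,\qquad\xi:=\varpi\otimes1-1\otimes[\varpi].$$
Note that also $A=\mcO_E\otimes_{\mcO_{E^u},\psi_0}W=\mcO_{\breve E}\otimes_{\mcO_{\breve K}}W$.

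\begin{lem}\label{lemRing}
Let $(B,\phi,\delta)$ be one of the triples $(W,\varphi,\nu(1))$ and $(A,\Phi,\xi)$.
\begin{itemize}
\item[(1)] The natural map $B/\delta B\to R$ is bijective.
\item[(2)] The $p$-adic and $\delta$-adic topologies on $B$ agree, and $B$ is complete.
\item[(3)] If $\delta x=0$, then $\phi(x)=0$.
\end{itemize}
\end{lem}
\begin{proof}
The ring $W$ is $p$-adically complete, being an inverse limit of rings each killed by a power of $p$. So is the finite free $W$-algebra $A$. A power of $\delta$ lies in $pB$, because $\nu(1)^2=\pi\nu(1)$ and because $[\varpi]$ is nilpotent. Hence (2) follows from (1).

Let $\varepsilon\in W$ be a unit. Since $x\,\nu(\varepsilon)=\nu(\varphi(x)\varepsilon)$ and $\varphi$ is surjective,
\begin{equation}\label{eqGen}
\nu(\varepsilon)W=I\qquad\text{and}\qquad\operatorname{Ann}\nu(\varepsilon)=\ker\varphi.
\end{equation}
The case $\varepsilon=1$ settles the first triple.

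For the second, write $A=W[z]/(G)$, where $G$ is the Eisenstein polynomial of $\varpi$ over $E_0^u$. Then $\xi=z-[\varpi]$ and $A/\xi A=W/G([\varpi])W$. The element $G([\varpi])$ lies in $I$, say $G([\varpi])=\nu(\varepsilon)$. At a geometric point $R\to k$, it becomes the uniformizer $G(0)$ of $W(k)$, so $\varepsilon$ has non-zero image in $k$. Thus $\varepsilon$ is a unit modulo $I$, hence a unit, and \eqref{eqGen} gives (1).

Suppose that the class of $x\in W[z]$, with $\deg x<e$, is killed by $\xi$. Then $(z-[\varpi])x=wG$ for some $w\in W$. Setting $z=[\varpi]$ and using \eqref{eqGen}, we find $\varphi(w)=0$. Applying $\varphi^f$ to the coefficients gives $(z-[\varpi]^{q^f})\,\varphi^f(x)=0$. A monic polynomial is not a zero divisor, so (3) follows.
\end{proof}

A \emph{pair} over $B$ consists of a finite projective $B$-module $M$ and a submodule $\delta M\subset Q\subset M$ with $M/Q$ projective over $R$. A \emph{map of pairs} is a linear map that respects the submodules. By (1) and (2), finite projective modules lift from $R$ to $B$, uniquely up to isomorphism, and every pair has a \emph{normal decomposition}
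$$M=L\oplus T,\qquad Q=L\oplus\delta T.$$
By (3), the surjection $\delta:B\to\delta B$ becomes bijective after applying $\phi^*:=B\otimes_{\phi,B}-$. Therefore
\begin{equation}\label{eqNormal}
\phi^*(\mathrm{id}_L\oplus\delta):\phi^*M\overset{\cong}{\longrightarrow}\phi^*Q.
\end{equation}
In particular, $\phi^*Q$ is projective of the same rank as $M$. The base change of a pair along a homomorphism of such triples is $M':=B'\otimes_BM$ with the submodule $Q'$ generated by $Q$. By \eqref{eqNormal}, the formation of $\phi^*Q$ commutes with base change.

\begin{lem}\label{lemDisp}
(1) A display over $R$ is the same as a pair $(P,Q)$ over $W$ with an isomorphism $\varphi^*Q\to P$.

(2) Let $(P,Q)$ be a pair with a perfect alternating form such that $Q=Q^\perp$. Then $\nu^{-1}\langle\ ,\ \rangle$ induces a perfect alternating form on $\varphi^*Q$. A display structure on $(P,Q)$ satisfies \eqref{eqPol} if and only if $\varphi^*Q\to P$ is an isometry.
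\end{lem}
\begin{proof}
(1) The linearization of $\dot F$ is a surjection between projective modules of equal rank, hence bijective. Conversely, given $\dot F$, we must put $F(x):=\dot F(\nu(1)x)$. Any $w\in W$ is of the form $\varphi(w')$, and then $\dot F(\nu(w)x)=\dot F(w'\nu(1)x)=wF(x)$.

(2) Choose a normal decomposition $P=L\oplus T$, and use the form to write $P=L^\vee\oplus T^\vee$. Then $Q=Q^\perp=\nu(1)L^\vee\oplus T^\vee$ is a second normal decomposition. For elements $l,t,l',t'$ of $L,T,L^\vee,T^\vee$, we have
$$\nu^{-1}\langle l+\nu(1)t,\ \nu(1)l'+t'\rangle=\varphi\langle l+t,\ l'+t'\rangle.$$
Perfectness follows by applying \eqref{eqNormal} to both decompositions. The last assertion restates \eqref{eqPol}.
\end{proof}

\subsection{Hermitian modules as sesquilinear forms}

\begin{defn}
A \emph{form} over $A$ is a pair $(M,Q)$ over $A$ with a perfect $A$-bilinear pairing
$$h:\Phi^*Q\times M\longrightarrow A.$$
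Its \emph{signature} is $(r,s)$ if $M/Q$ has rank $r$ over $R$ and $M$ has rank $r+s$ over $A$. We write $h(y,x)$ for $h(1\otimes y,x)$.

Given two forms and a map of pairs $a:M_1\to M_2$, define the linear map $a^\dagger:M_2\to M_1$ by
$$h_1(y,a^\dagger x)=h_2(ay,x),\qquad y\in Q_1,\ x\in M_2.$$
We call $a$ a \emph{morphism} if $a^\dagger$ is also a map of pairs and $a^{\dagger\dagger}=a$.
\end{defn}

No symmetry is imposed on $h$. For $x\in M$ and $\ell\in M^\vee:=\Hom_A(M,A)$, define $x^\sharp\in M^\vee$ and $\ell^\flat\in M$ by
$$x^\sharp:=h(\xi x,-),\qquad h(y,\ell^\flat)=\Phi(\ell(y))\quad\text{for }y\in Q.$$
Then $\tau(x):=(x^\sharp)^\flat$ is a $\Phi^2$-linear endomorphism of $M$. All these constructions commute with base change. We call a form \emph{supersingular} if, after base change to any geometric point of $\Spec R$, there is a lattice $\Lambda\subset M[1/p]$ with $\tau\Lambda=\varpi\Lambda$.

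\begin{prop}\label{propForms}
The category $\Herm_K(R)$ is equivalent to the category of supersingular forms over $A$. The equivalence is $\mcO_E$-linear, commutes with base change, preserves signatures and takes $*$ to $\dagger$.
\end{prop}
\begin{proof}
By Theorem \ref{thmDisp}, we may work with displays. We impose no condition on slopes until the last step.

\medskip\noindent\emph{First step: The signature condition.}
Consider a display of rank $2nef$ with an $\mcO_E$-action and a principal polarization such that $\langle ax,y\rangle=\langle x,a^\sigma y\rangle$. Let $P=\bigoplus P_i$ and $Q=\bigoplus Q_i$ be the decompositions into $\psi_i$-eigenspaces. Then $\dot F$ induces isomorphisms $\varphi^*Q_i\cong P_{i+1}$, so every $P_i$ has rank $ne$ over $W$. The form pairs $P_i$ perfectly with $P_{i+f}$ and trivially with the other summands.

Locally on $\Spec W$, the module $P_i$ is free of rank $n$ over $A_i:=\mcO_E\otimes_{\mcO_{E^u},\psi_i}W$. Indeed, the residue field $k$ of a maximal ideal of $W$ is a quotient of $R$, hence perfect. The module $P_i\otimes_WW(k)$ is torsion free, hence free, over the discrete valuation ring $A_i\otimes_WW(k)$. Lifting a basis gives a map $A_i^n\to P_i$ of finite projective $W$-modules, and this map is bijective near the given maximal ideal.

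Put $c_i:=1$ if $\psi_i\in\Psi_0$ and $c_i:=\nu(1)$ if $\psi_i\in\Psi_1$. We claim that conditions (i) and (ii) of Definition \ref{defHerm} are together equivalent to
\begin{equation}\label{eqSig}
\xi P_0\subset Q_0,\qquad\operatorname{rk}_RP_0/Q_0=r,\qquad Q_i=c_iP_i\ \text{ for }0<i<f.
\end{equation}
The first of these is (ii), because $\mcO_E=\mcO_{E^u}[\varpi]$. Apply (i) to an element of $\mcO_{E^u}$ that generates the residue field. It shows that $P_0/Q_0$ has rank $r$ and that, for $0<i<f$, the rank of $P_i/Q_i$ is $0$ if $\psi_i\in\Psi_0$ and $ne$ otherwise. This gives \eqref{eqSig}.

Conversely, assume \eqref{eqSig}. Since $Q=Q^\perp$, we have $Q_i=c_iP_i$ for all $i\neq0,f$. For these $i$, the characteristic polynomial of $a$ on $P_i/Q_i$ is $1$ if $\psi_i\in\Psi_0$ and $\psi_i(\chi_a)^n$ otherwise. On $P_0/Q_0$, it is $(z-a)^r$. On $P_f/Q_f$, which is dual to $Q_0/IP_0$, it is $\psi_f(\chi_a)^n(z-a^\sigma)^{-r}$. Taking the product gives (i).

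\medskip\noindent\emph{Second step: The functor.}
Assume \eqref{eqSig}. Then $(P_0,Q_0)$ is a pair over $A$. Define $\alpha:Q_0\to P_1$ and $\alpha:P_i\to P_{i+1}$ for $0<i<f$ by $\alpha(x):=\dot F(c_ix)$, noting that $c_0=1$. By \eqref{eqNormal}, the linearizations of these maps are bijective. So the iterates $\alpha^i$ induce $\mcO_E$-linear isomorphisms
\begin{equation}\label{eqChain}
(\varphi^i)^*Q_0\cong P_i,\qquad1\leq i\leq f.
\end{equation}
For $i=f$, the left hand side is $\Phi^*Q_0$.

The element $\vartheta:=\vartheta_{E_0}/\vartheta_K$ generates the inverse different of $E_0/E_0^u$. Hence composition with
$$\btr:A\longrightarrow W,\qquad a\otimes w\longmapsto\tr_{E_0/E_0^u}(\vartheta a)w,$$
identifies $\Hom_A(P_0,A)$ with $\Hom_W(P_0,W)$. It follows that there is a unique $A$-bilinear pairing $h:\Phi^*Q_0\times P_0\to A$ such that
\begin{equation}\label{eqh}
\btr\,h(y,x)=\langle\alpha^fy,x\rangle,
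\end{equation}
and that $h$ is perfect. We send the display to the form $(P_0,Q_0,h)$, which has signature $(r,s)$. This commutes with base change.

\medskip\noindent\emph{Third step: Essential surjectivity.}
Let $(P_0,Q_0,h)$ be any form. Then $(P_0,Q_0)$ is also a pair over $W$. Put $P_i:=(\varphi^i)^*Q_0$ for $1\leq i\leq f$, with the $\mcO_E$-action coming from $Q_0$. For $0<i<f$, put
$$Q_i:=c_iP_i,\qquad P_{i+f}:=\Hom_W(P_i,W),$$
and let $a\in\mcO_E$ act on $P_{i+f}$ as the transpose of $a^\sigma$.

The evaluation pairings, together with $\btr\circ h$ on $P_f\times P_0$, define a perfect alternating form on $P:=\bigoplus_{i\in\mbZ/2f}P_i$ in which $P_i$ pairs only with $P_{i+f}$. It satisfies $\langle ax,y\rangle=\langle x,a^\sigma y\rangle$. On $P_f\times P_0$, this holds for $a\in\mcO_{E_0}$ because $h$ is $A$-bilinear, and for $a\in\mcO_{E^u}$ because $\psi_f=\psi_0\sigma$. Finally, put $Q_{i+f}:=P_{i+f}\cap Q_i^\perp$ for $0\leq i<f$. We obtain a pair $(P,Q)$ with $Q=Q^\perp$.

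By construction and by \eqref{eqNormal}, we have $\mcO_E$-linear isomorphisms $\varphi^*Q_i\cong P_{i+1}$ for $0\leq i<f$. By Lemma \ref{lemDisp}, the module $\varphi^*Q_{i+f}$ is dual to $\varphi^*Q_i$. Adding the contragredient isomorphisms $\varphi^*Q_{i+f}\cong P_{i+f+1}$ therefore gives an $\mcO_E$-linear isometry $\varphi^*Q\cong P$. This is a polarized display that satisfies \eqref{eqSig} and yields the given form.

\medskip\noindent\emph{Fourth step: Full faithfulness.}
Consider two displays as in the second step. Let $g:P\to P'$ be $\mcO_E\otimes_{\mcO_K}W$-linear, with adjoint $g^*$. The component $g_{i+f}$ is the transpose of $(g^*)_i$. So giving $g$ is the same as giving the components $g_i$ and $(g^*)_i$ for $0\leq i<f$.

Say that $g$ is \emph{compatible at $i$} if it maps $Q_i$ to $Q_i'$ and commutes with $\dot F$ on $Q_i$. Transposing and using Lemma \ref{lemDisp} (2), we see that $g$ is compatible at $i+f$ if and only if $g^*$ is compatible at $i$. Thus $g$ is a morphism of displays if and only if both $g$ and $g^*$ are compatible at $0,\ldots,f-1$.

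Put $a:=g_0$ and $b:=(g^*)_0$. In terms of \eqref{eqChain}, the condition on $g$ says that $a$ is a map of pairs and that $g_i=(\varphi^i)^*(a|_{Q_0})$ for $1\leq i\leq f$. For $i<f$, this only determines $g_i$. For $i=f$, it says that $b=a^\dagger$. In the same way, the condition on $g^*$ says that $b$ is a map of pairs, determines $(g^*)_i$ for $0<i<f$, and requires $a=b^\dagger$. So $g\mapsto a$ is a bijection onto the morphisms of forms, and it takes $g^*$ to $a^\dagger$.

\medskip\noindent\emph{Fifth step: Slopes.}
Let $R$ be an algebraically closed field. Then $\nu(1)=\pi$, $\xi=\varpi$ and $\dot F=\pi^{-1}F$. Extend $\alpha$ to $P[1/p]$ by setting $\alpha:=c_i\dot F$ in every degree $i$. Since $c_ic_{i+f}=\pi$, we have
$$\langle\alpha x,\alpha y\rangle=\varphi\langle x,y\rangle\qquad\text{and}\qquad\alpha^{2f}=\pi^{-f}F^{2f}.$$
Applying $\btr$ to the identity $h(y,\tau x)=\Phi(h(\varpi x,y))$ gives
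$$\langle\alpha^fy,\tau x\rangle=\varphi^f\langle\alpha^f\varpi x,y\rangle=-\langle\alpha^fy,\varpi\alpha^{2f}x\rangle.$$
Hence $\varpi^{-1}\tau=-\pi^{-f}F^{2f}$ on $P_0[1/p]$. Because $F$ permutes the $P_i[1/p]$ transitively, this operator maps some lattice onto itself if and only if all slopes of $F$ are $1/2$. So the two notions of supersingularity agree.
\end{proof}

\subsection{Change of the base field}

Let $A':=W_{\mcO_{E_0}}(R)$. This is the ring $A$ in the case $K=E_0$, so all of the above applies to it. We keep the letters $\Phi$ and $\xi$ for its Frobenius and for the element $\varpi-[\varpi]$.

Drinfeld's natural homomorphism $W_{\mcO_K}\to W_{\mcO_{E_0}}$ is given on ghost components by $(w_m)_m\mapsto(w_{fm})_m$, see \cite{Dri} or \cite[\S1.2]{FF}. This description shows that it is $\mcO_{\breve K}$-linear, preserves Teichm\"uller lifts, and intertwines $\varphi^f$ with $\Phi$. So it extends to an $\mcO_{\breve E}$-algebra map
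$$u:A\longrightarrow A',\qquad u\Phi=\Phi u,\quad u(\xi)=\xi.$$
By Lemma \ref{lemRing}, both rings are $\xi$-adically complete and $u$ is bijective modulo $\xi$. Hence $u$ is surjective, and its kernel $\mfn$ lies in $\xi A$. Part (3) of that lemma, applied to $A'$, shows that
\begin{equation}\label{eqKernel}
\xi b\in\mfn\quad\Longrightarrow\quad\Phi(b)\in\mfn.
\end{equation}

\begin{prop}\label{propLift}
Base change along $u$ is an equivalence from supersingular forms over $A$ to supersingular forms over $A'$.
\end{prop}

The hypothesis on slopes enters through the following lemma.

\begin{lem}\label{lemNilp}
For a supersingular form, $\tau^mM\subset\varpi M$ for some $m$.
\end{lem}
\begin{proof}
The map $\Phi$ induces the $q^f$-th power map on $A/(\varpi,[\varpi])=R/\varpi R$, and $\tau$ acts on the projective $R/\varpi R$-module $\overline M:=M/(\varpi,[\varpi])M$. Let $n$ be its rank. At each geometric point, $\tau$ is topologically nilpotent, so $\tau^n$ vanishes on the fiber of $\overline M$. Hence $\tau^n\overline M\subset\mathfrak b\overline M$ for an ideal $\mathfrak b$ generated by finitely many nilpotent elements. A power of $\Phi$ kills $\mathfrak b$, so a power of $\tau$ maps $M$ into $(\varpi,[\varpi])M$. A power of $\Phi$ also kills $[\varpi]$, and the lemma follows.
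\end{proof}

\begin{proof}[Proof of Proposition \ref{propLift}]
Given a form over $A'$, lift the two summands of a normal decomposition to projective $A$-modules. This lifts the pair. The pairing then lifts by projectivity, and any lift is perfect because $\mfn$ lies in the Jacobson radical. At a geometric point, $u$ is a surjection of discrete valuation rings, hence bijective. So a form is supersingular if and only if its base change is. This proves essential surjectivity.

Now let $M_1$ and $M_2$ be supersingular forms over $A$, and put $D:=\mfn\Hom_A(M_1,M_2)$. The elements of $D$ are maps of pairs, since $\mfn\subset\xi A$. They are sums of maps $\xi b\cdot x\otimes\ell$ with $\xi b\in\mfn$, $x\in M_2$ and $\ell\in M_1^\vee$. The identity $h_2(\xi b\,\ell(y)x,-)=\Phi(b)\,\Phi(\ell(y))\,x^\sharp$ for $y\in Q_1$ shows that
$$(\xi b\cdot x\otimes\ell)^\dagger=\Phi(b)\cdot\ell^\flat\otimes x^\sharp.$$
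By \eqref{eqKernel}, the right hand side lies in $\mfn\Hom_A(M_2,M_1)$, so we may apply the formula again. We find that $\Theta(\omega):=\omega^{\dagger\dagger}$ is an $\mcO_{E_0}$-linear endomorphism of $D$ with
$$\Theta(\mfn\cdot x\otimes M_1^\vee)\subset\mfn\cdot\tau(x)\otimes M_1^\vee.$$
Lemma \ref{lemNilp} now gives $\Theta^mD\subset\varpi D$ for some $m$. The ideal $\mfn$ is $\varpi$-adically complete, being the kernel of a map of $\varpi$-adically complete modules. So is $D$, which is a direct summand of a finite sum of copies of $\mfn$. Therefore $1-\Theta$ is bijective on $D$, with inverse $\sum_{j\geq0}\Theta^j$.

Let $a'$ be a morphism between the base changes of $M_1$ and $M_2$, and choose a linear lift $a:M_1\to M_2$. Since $\mfn M_i\subset Q_i$, every lift of a map of pairs is a map of pairs. This applies to $a$, and then to the lift $a^\dagger$ of $(a')^\dagger$. Moreover, $a^{\dagger\dagger}-a\in D$. The lifts of $a'$ are the maps $a+\omega$ with $\omega\in D$, and such a lift is a morphism if and only if
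$$(1-\Theta)\omega=a^{\dagger\dagger}-a.$$
This equation has exactly one solution, which proves full faithfulness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmStack}]
For good $R$, define $\mcC$ as the composition
$$\Herm_K(R)\cong\{\text{supersingular forms}/A\}\cong\{\text{supersingular forms}/A'\}\cong\Herm_{E_0}(R).$$
The outer equivalences are Proposition \ref{propForms} for $K$ and for $E_0$, and the middle one is Proposition \ref{propLift}. All three are $\mcO_E$-linear and respect base change, signatures and the involutions. Lemma \ref{lemDescent} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmRZ}}

It remains to match the framing objects. Let $H:V\times V\to E$ be the form, $\sigma$-linear in the first and linear in the second variable, with $\langle\ ,\ \rangle_{E_0}=\tr_{E/E_0}\circ H$. Then $\langle\ ,\ \rangle_K=\tr_{E/K}(\vartheta H)$.

Over $\mbF$, we have $A=A'=\mcO_{\breve E}$ and $u=\mathrm{id}$. Let $(M,Q,h)$ be the form of $\mbX_K$. Then $M[1/p]=N_0=V\otimes_E\breve E$, and $\alpha=1\otimes\varphi$ by \eqref{eqFrame}. Write $v_i\in N_i$ for the components of $v\in V$. For $v,w\in V$, equation \eqref{eqh} gives
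$$\btr\,h(v_0,w_0)=\langle v_f,w_0\rangle_K=\langle v,w_0\rangle_K=\tr_{E/E^u}(\vartheta H(v,w))=\btr\,H(v,w).$$
The third equality holds because $\tr_{E^u/K}$ extends to the sum of the coordinates on $E^u\otimes_K\breve K=\prod_\Psi\breve K$. Replacing $w$ by its $E$-multiples, we obtain $h(v_0,w_0)=H(v,w)$.

So, after inverting $p$, the form of $\mbX_K$ is $V\otimes_E\breve E$ with the $\Phi$-sesquilinear extension of $H$, and $g\in U(V)$ acts as $g\otimes1$. This description does not depend on $K$. For large $m$, multiplication by $p^m$ on $V\otimes_E\breve E$ therefore gives mutually adjoint morphisms between the forms of $\mbX_K$ and $\mbX_{E_0}$. Dividing by $p^m$, we get a $U(V)$-equivariant quasi-isogeny
$$\gamma:\mcC(\mbX_K)\longrightarrow\mbX_{E_0}\qquad\text{with}\qquad\gamma^*=\gamma^{-1}.$$

An isomorphism or quasi-isogeny $g$ preserves the polarizations if and only if $g^*g=1$. By Theorem \ref{thmStack}, the map
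$$c(X,\rho):=\big(\mcC(X),\ \gamma\circ\mcC(\rho)\big)$$
is thus well defined and bijective on $S$-valued points for every $S$. It is $U(V)$-equivariant because $\gamma$ is.\qed

\begin{rmk}\label{rmkExist}
The same description produces framing objects. Suppose that $r$ and $V$ have the same parity. By the classification of hermitian spaces over $E/E_0$, there is an orthogonal basis $b_1,\ldots,b_n$ of $V$ such that $H(b_i,b_i)$ has valuation $-1$ for $i\leq r$ and $0$ for $i>r$. Let $M$ be its $\mcO_{\breve E}$-span, and let $Q$ be the span of $\varpi b_1,\ldots,\varpi b_r,b_{r+1},\ldots,b_n$. Then $(M,Q,H)$ is a form of signature $(r,s)$, and it is supersingular because $\tau(b_i)=-\varpi b_i$. The display built from it in Proposition \ref{propForms} has isocrystal $N$.
\end{rmk}

\begin{rmk}
Since $\mcC$ is fully faithful and commutes with base change, a quasi-homomorphism over $\overline S$ lifts to a homomorphism over $S$ if and only if its image under $\mcC$ does. Hence $c$ identifies the cycles $\mcZ(x)$ and $\mcZ(j)$ of \cite[Section 4]{Mih} on the two sides. This is the compatibility needed for the applications to the AFL in that paper.
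\end{rmk}

\end{document}
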